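\documentclass[12pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}

\numberwithin{equation}{section}

\DeclareMathOperator{\dgl}{dg}
\DeclareMathOperator{\db}{db}
\DeclareMathOperator{\wdg}{w.dg}
\DeclareMathOperator{\wdb}{w.db}
\DeclareMathOperator{\dhm}{dh}
\DeclareMathOperator{\wdh}{w.dh}
\DeclareMathOperator{\Ext}{Ext}

\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\let \al =\alpha
\let \be =\beta
\let \ga =\gamma
\let \ka =\varkappa
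\let \te =\theta
\let \ep =\varepsilon
\let \phi=\varphi

\title[Bidimension of tensor products]{The range of the bidimension of tensor products of Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Banach algebra, projective tensor product, global dimension, bidimension, weak bidimension, additivity formula, triangular algebra}

\begin{document}

\maketitle

\begin{abstract}
We find all the values that the homological bidimension can take on the projective tensor product of two non-amenable unital Banach algebras with prescribed finite dimensions. We show that
$$
\max\{\db A+\wdb B,\ \wdb A+\db B\}\le \db (A\ptn B)\le \db A+\db B,
$$
where $\wdb$ is the weak bidimension, and that there are no other restrictions. In particular, $(\db A,\db B,\db (A\ptn B))$ can equal $(m,n,k)$, where $m,n\ge1$, if and only if $\max\{m,n\}<k\le m+n$.

The lower bound holds for all unital Banach algebras and also has a version for the global dimension. The intermediate values are attained, for both dimensions at once, on algebras of triangular matrices with entries in Banach spaces. Thus the additivity formulas can fail by an arbitrarily large amount. We also construct a separable algebra whose $p$th tensor power has dimension $p+1$ for every $p$.
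\end{abstract}

\section*{Introduction}

We study the global dimension $\dgl$ and the bidimension $\db$ of the projective tensor product of unital Banach algebras. Tensoring two resolutions shows that $\db(A\ptn B)\le \db A+\db B$. The additivity problem in the homology of Banach algebras asks whether the formulas
\begin{equation}\label{add}
\dgl (A\ptn B)=\dgl A+\dgl B,\qquad \db (A\ptn B)=\db A+\db B
\end{equation}
always hold. Here we solve a more precise problem: given the dimensions of two non-amenable algebras, we find exactly which numbers can occur as the bidimension of their tensor product.

\subsection*{Additivity formulas}
The earlier results on~\eqref{add} known to us are positive. Selivanov proved both formulas when one of the factors is the unitization of a biprojective commutative Banach algebra with infinite spectrum~\cite{Se98}. Tabaldyev proved them when one factor is $C(\Omega)$, where $\Omega$ is a metrizable compact space with an empty derived set of finite order \cite{Ta06,Ta14}. For commutative $A$ with infinite spectrum, and under additional restrictions on~$A$, Selivanov also obtained the estimates $\dgl(A\ptn B)\ge 2+\dgl B$ and $\db(A\ptn B)\ge 2+\db B$; see~\cite{Se07}.

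The weak bidimension $\wdb$ is defined by means of dual coefficient modules. It vanishes exactly on amenable algebras, and its behaviour is better understood. It is additive for unital algebras by a theorem of Selivanov. Lykova extended this theorem to algebras with bounded approximate identities and showed that it fails for general non-unital algebras; see~\cite{Ly12} for the proofs and the history.

\subsection*{The range of values}
Our first result is an estimate that mixes the two kinds of dimension and needs no assumption on the unital algebras $A$ and~$B$:
$$
\dgl(A\ptn B)\ge \dgl A+\wdg B,\qquad \db(A\ptn B)\ge \db A+\wdb B
$$
(Corollary~\ref{lowalg}). So the weak dimensions of the factors are never lost, and only the excesses $\db A-\wdb A$ and $\db B-\wdb B$ can interact.

The main result, Theorem~\ref{main}, says that for non-amenable algebras they can interact in every way that this estimate allows. The excess of $A\ptn B$ can be any number from the maximum of the two excesses to their sum. The global dimension equals the bidimension in all our examples, so both formulas in~\eqref{add} fail, and by an arbitrarily large amount. These examples are in general non-separable. A separable one is given in Theorem~\ref{septhm}.

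We do not determine the range when a factor is amenable, and we do not prove an upper bound for $\dgl(A\ptn B)$; see Remarks~\ref{limits}.

\subsection*{Triangular algebras and cardinals}
With a finite sequence of operators between Banach spaces we associate an algebra of triangular matrices. Its dimension measures how far the tensor product of the corresponding two-term complexes is from being split. The computation uses the bar resolution relative to the diagonal subalgebra, which is a standard tool for triangular algebras; cf.~\cite{Ci86} and, in the Banach case,~\cite{Ly95}.

We then construct operators that have no left inverse but can be inverted, with uniform bounds, on all initial segments of an $\ell^1$-sum indexed by a cardinal. Operators attached to the same cardinal contribute only one unit of dimension together, whereas operators attached to distant cardinals contribute one unit each. The model for this is the dependence of projective dimensions and derived limits on cofinality in pure algebra, due to Osofsky and Mitchell \cite{Os70,Mi73}. The construction takes place in ZFC.

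\subsection*{Contents}
In \S\,\ref{s:low} we fix the notation and prove the lower bound. The dimensions of triangular algebras and of their tensor products are computed in \S\,\ref{s:tri}. The operators attached to cardinals are studied in \S\,\ref{s:op}. The main theorem is proved in \S\,\ref{s:main}, and \S\,\ref{s:sep} contains the separable example.

\section{A lower bound}
\label{s:low}

In this section we express homological dimensions in terms of homotopies and estimate them from below for tensor products.

All Banach algebras and modules are complex and unital, and all operators are bounded. We use the relative homology of Banach modules as in~\cite{He89}. In particular, a resolution is always assumed to split as a complex of Banach spaces.

Let $X$ be a non-zero left Banach $A$-module. Then $\dhm_A X$ is the least $n$ such that $\Ext_A^{n+1}(X,Y)=0$ for all left modules~$Y$, and $\wdh_A X$ is the least $n$ such that $\Ext_A^{n+1}(X,M^*)=0$ for all right modules~$M$. In both cases the higher groups vanish as well, and the dimension is infinite if there is no such~$n$. The suprema over $X$ are denoted by $\dgl A$ and $\wdg A$. Also, $\db A=\dhm_{A^e}A$ and $\wdb A=\wdh_{A^e}A$, where $A^e=A\ptn A^{\mathrm{op}}$. Recall that $\dgl A\le\db A$ and $\wdg A\le \wdb A$.

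\subsection*{The length of a complex}
A \emph{complex} is a chain complex concentrated in non-negative degrees. The tensor product of complexes has the differential
$$
\partial(x\otimes y)=\partial x\otimes y+(-1)^{\deg x}x\otimes\partial y.
$$
We write $C[j]$ for the complex $C$ shifted up by $j$ degrees, and we regard a Banach space as a complex concentrated in degree~$0$.

If $P$ and $Q$ are projective resolutions of an $A$-module $X$ and a $B$-module~$Y$, then $P\ptn Q$ is a projective resolution of the $A\ptn B$-module $X\ptn Y$. Since $(A\ptn B)^e\cong A^e\ptn B^e$, it follows that
\begin{equation}\label{upper}
\db(A\ptn B)\le\db A+\db B.
\end{equation}

\begin{df}
The \emph{length} $\ell_A(C)$ of a complex $C$ of Banach $A$-modules is the infimum of the integers $d$ with the following property: the identity map of $C$ is homotopic, by means of module morphisms, to a chain map that vanishes in all degrees greater than~$d$. When $A=\CC$, we write $\ell(C)$.
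\end{df}

\begin{lm}\label{len}
\emph{(A)}~If $P$ is a projective resolution of $X\ne0$, then $\ell_A(P)=\dhm_A X$.

\emph{(B)}~Let $C$ and $C'$ be bounded complexes of Banach spaces. Then
$$
\ell(C\oplus C')=\max\{\ell(C),\ell(C')\},\qquad \ell(C\ptn C')\le\ell(C)+\ell(C'),
$$
and $\ell(C[j])=\ell(C)+j$. If $C$ is a retract of $C'$, then $\ell(C)\le\ell(C')$.

\emph{(C)}~Suppose that $C_q=0$ for $q>r$. Then $\ell(C)<r$ if and only if $\partial\colon C_r\to C_{r-1}$ has a left inverse.
\end{lm}
\begin{proof}
(A)~If $\dhm_AX\le d$, then $P$ is homotopy equivalent to a resolution concentrated in degrees at most~$d$, and so $\ell_A(P)\le d$. Conversely, if $\ell_A(P)\le d$, then $\Ext^{d+1}_A(X,-)=0$.

(B)~Homotopies can be added, shifted and composed with chain maps. For the tensor product note that if $\te$ and $\te'$ are homotopic to the identity by means of $h$ and $h'$, then so is $\te\otimes\te'$, by means of $h\otimes 1+\te\otimes h'$ (with the usual signs).

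(C)~In degree $r$ the equation $\partial s+s\partial=1$ reads $s\partial=1$.
\end{proof}

\subsection*{Tensor products of modules}
In the next proof a splitting is tested on an approximate cycle. A related use of operators that are not bounded below occurs in the work of Selivanov and Lykova on the weak bidimension; cf.~\cite{Ly12}.

\begin{thm}\label{low}
Let $X$ and $Y$ be non-zero left Banach modules over $A$ and $B$, respectively. Then
$$
\dhm_{A\ptn B}(X\ptn Y)\ge \dhm_AX+\wdh_BY.
$$
\end{thm}
\begin{proof}
Take integers $m$ and $n$ with $0\le m\le\dhm_AX$ and $0\le n\le\wdh_BY$, and assume that $\dhm_{A\ptn B}(X\ptn Y)<m+n$. Let $P$ and $Q$ be projective resolutions of $X$ and~$Y$. By Lemma~\ref{len}(A), there is an $A\ptn B$-linear homotopy $s$ on $P\ptn Q$ such that
\begin{equation}\label{hom}
\partial s+s\partial=1\quad\text{in degree }m+n.
\end{equation}

There is a right $B$-module $M$ with $\Ext^n_B(Y,M^*)\ne0$. (When $n=0$, take $M=Y^*$.) Put $D=M\ptn_BQ$. The groups $\Ext_B^q(Y,M^*)$ are the cohomology groups of the dual complex~$D^*$. So there is $\xi\in D_n^*$ that vanishes on $\partial D_{n+1}$ and is not of the form $\eta\partial$ with $\eta\in D_{n-1}^*$. By the Hahn--Banach theorem, no estimate of the form $|\xi(u)|\le c\|\partial u\|$ holds on~$D_n$. Hence for every $\ep>0$ there is $u\in D_n$ such that
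$$
\xi(u)=1\quad\text{and}\quad\|\partial u\|<\ep.
$$

Applying $M\ptn_B(-)$ to $s$, we get an $A$-linear homotopy on $P\ptn D$ satisfying~\eqref{hom}. We denote it by $s$ again. Let $\pi\colon P\ptn D\to P$ be equal to $1\otimes\xi$ on each $P_q\ptn D_n$ and to zero on the other summands. It is $A$-linear and commutes with the differentials because $\xi\partial=0$. For $p\in P_m$ we apply~\eqref{hom} to $p\otimes u$ and obtain
\begin{equation}\label{test}
p=\partial\pi s(p\otimes u)+\pi s(\partial p\otimes u)+(-1)^m\pi s(p\otimes\partial u).
\end{equation}

Put $N=P_m/\partial P_{m+1}$. Denote by $\rho\colon P_m\to N$ the quotient map and by $i\colon N\to P_{m-1}$ the morphism induced by~$\partial$ (with $P_{-1}=0$). Consider the module morphism
$$
L\colon P_{m-1}\to N\colon p'\mapsto\rho\pi s(p'\otimes u).
$$
Since $\rho\partial=0$, it follows from~\eqref{test} that $\|\rho p-Li\rho p\|\le c\ep\|p\|$, where $c$ does not depend on $p$, $u$ or~$\ep$. If $c\ep<1$, then $\|1_N-Li\|<1$. Therefore $i$ has a left inverse that is a module morphism.

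When $m=0$, this gives $X\cong N=0$. When $m\ge1$, the module $P_{m-1}/i(N)$ is a retract of $P_{m-1}$. Hence it is projective and $\dhm_AX\le m-1$. In both cases we have a contradiction.
\end{proof}

Taking the supremum over $X$ and $Y$, and also applying the theorem to the $A^e$-module $A$ and the $B^e$-module~$B$, we get the following.

\begin{co}\label{lowalg}
For all unital Banach algebras $A$ and $B$,
$$
\dgl(A\ptn B)\ge \dgl A+\wdg B\quad\text{and}\quad \db(A\ptn B)\ge \db A+\wdb B.
$$
In particular, if $\wdb B=\db B$, then $\db(A\ptn B)=\db A+\db B$ for every~$A$.
\end{co}

\section{Triangular algebras}
\label{s:tri}

In this section we reduce the computation of dimensions for a class of algebras to a question about complexes of Banach spaces.

\subsection*{Split nilpotent extensions}
Suppose that $A=S\oplus N$, where $N$ is a closed nilpotent ideal and $S$ is spanned by finitely many orthogonal idempotents $e_i$ with sum~$1$. We say that such an algebra is \emph{elementary}. For Banach $S$-bimodules $U$ and $U'$ we have $U\ptn_SU'=\bigoplus_iUe_i\ptn e_iU'$.

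Put $V_0=S$ and $V_q=N\ptn_S\cdots\ptn_SN$ ($q$ factors). The normalized bar resolution of $A$ relative to $S$ consists of the bimodules $\cB_q=A\ptn_SV_q\ptn_SA$ with the differential
$$
a_0\otimes\cdots\otimes a_{q+1}\mapsto\sum_{i=0}^q(-1)^i a_0\otimes\cdots\otimes a_ia_{i+1}\otimes\cdots\otimes a_{q+1}.
$$
These bimodules are projective, being finite sums of the bimodules $Ae_i\ptn e_iV_qe_j\ptn e_jA$. The usual contracting homotopy takes $a_0\otimes a_1\otimes\cdots$ to $1\otimes\bar a_0\otimes a_1\otimes\cdots$, where $\bar a_0$ is the component of $a_0$ in~$N$. It consists of morphisms of right modules.

Regarding $S=A/N$ as an $A$-bimodule, put
$$
V(A)=S\ptn_A\cB\ptn_AS.
$$
This complex has the terms $V_q$, and its differential is the part of the above sum with $1\le i\le q-1$. It is bounded in all the examples below.

\begin{pr}\label{red}
Let $A_1,\ldots,A_p$ be elementary algebras. Put $A=A_1\ptn\cdots\ptn A_p$ and $V=V(A_1)\ptn\cdots\ptn V(A_p)$. Then
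$$
\dgl A=\db A=\ell(V).
$$
Moreover, if $\CC[d]$ is a retract of $V$, then $\wdg A\ge d$.
\end{pr}
\begin{proof}
The algebra $A$ is elementary. Indeed, $A=S\oplus N$, where $S$ is the tensor product of the subalgebras $S_i\subset A_i$ and $N$ is a sum of $p$ nilpotent ideals. Let $\cP$ be the tensor product of the $p$ bar resolutions. It is a projective resolution of the bimodule~$A$, and it splits as a complex of right modules. Also,
$$
\cP_q=A\ptn_SV_q\ptn_SA\quad\text{and}\quad S\ptn_A\cP\ptn_AS=V.
$$

It follows that $\cP\ptn_AS$ is a projective resolution of the left module~$S$. The functor $S\ptn_A(-)$ takes it to $V$ and preserves homotopies. So Lemma~\ref{len}(A) implies that
$$
\ell(V)\le\dhm_AS\le\dgl A\le\db A.
$$
Moreover, $\Ext_A^d(S,S^*)\cong H^d(V^*)$, which gives the last assertion.

Suppose now that $\ell(V)\le d$, and take a homotopy $s$ on $V$ such that $1-\partial s-s\partial$ vanishes in degrees greater than~$d$. The complex $V$ is the direct sum of the subcomplexes $eVe'$, where $e$ and $e'$ run over the minimal idempotents of~$S$. Replacing $s$ by its diagonal part, we can assume that it is a morphism of $S$-bimodules. Then $\widetilde s=1\otimes s\otimes1$ is a homotopy on $\cP$ consisting of morphisms of $A$-bimodules. Put
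$$
\nu=1-\partial\widetilde s-\widetilde s\partial.
$$
For $q>d$ the map induced by $\nu$ on $V_q$ is zero, i.e., $\nu(\cP_q)$ lies in the closure of $N\cP_q+\cP_qN$. Since $\nu$ is a bimodule morphism, $\nu^j(\cP_q)$ lies in the closure of $\sum_{a+b=j}N^a\cP_qN^b$. This sum is zero for some $j$ independent of~$q$. As $\nu^j$ is homotopic to the identity, $\db A=\ell_{A^e}(\cP)\le d$.
\end{proof}

\subsection*{The algebra of a sequence of operators}
For an operator $T\colon X\to F$ between Banach spaces, denote by $K(T)$ the complex with $X$ in degree~$1$, $F$ in degree~$0$ and the differential~$T$.

If the range of $T$ is not dense, then $\CC$ is a retract of $K(T)$. To see this, take a functional on $F$ that vanishes on $TX$ and a vector at which it equals~$1$. We use this observation in the following form:

\smallskip
\noindent$(*)$ \emph{if the ranges of $T_1,\ldots,T_r$ are not dense, then the tensor product of any subfamily of $K(T_1),\ldots,K(T_r)$ is a retract of the tensor product of the whole family.}
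\smallskip

\noindent The empty tensor product is~$\CC$.

\begin{df}\label{tridef}
Let $r\ge0$ and let $T_j\colon X_j\to F_j$ ($j=1,\ldots,r$) be contractions with non-dense ranges. Put $X_{r+1}=\CC$. For $0\le i\le j\le r+1$ put
$$
A_{ii}=\CC\quad\text{and}\quad A_{ij}=F_{i+1}\ptn\cdots\ptn F_{j-1}\ptn X_j\quad(i<j).
$$
We denote by $A(T_1,\ldots,T_r)$ the $\ell^1$-sum of the spaces $A_{ij}$ with the matrix multiplication. The diagonal entries act as scalars, and for $i<j<k$ the product $A_{ij}\ptn A_{jk}\to A_{ik}$ is obtained by applying $T_j$ to the factor~$X_j$.
\end{df}

Both ways of multiplying three off-diagonal entries amount to applying the same two operators to two different factors. So $A(T_1,\ldots,T_r)$ is an associative Banach algebra. It is elementary, with $S$ the diagonal part and $N$ the strictly triangular part. For $r=0$ it is the algebra of upper triangular complex matrices of order~$2$.

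\begin{thm}\label{tri}
Let $A$ be the projective tensor product of $p\ge1$ algebras of the form given in Definition~\ref{tridef}. Let $K$ be the tensor product of the complexes $K(T)$, where $T$ runs over all the operators defining these algebras, counted with multiplicities. Then
$$
\dgl A=\db A=p+\ell(K)\quad\text{and}\quad\wdg A\ge p.
$$
\end{thm}
\begin{proof}
We first describe the complex $V=V(A(T_1,\ldots,T_r))$. It is the direct sum of the subcomplexes $e_iVe_k$ with $i\le k$, and $e_iVe_i=\CC$. For $i<k$ the space $e_iV_qe_k$ is the sum of the spaces
$$
A_{ij_1}\ptn A_{j_1j_2}\ptn\cdots\ptn A_{j_{q-1}k}\qquad(i<j_1<\cdots<j_{q-1}<k).
$$
Such a space has one factor for each $l$ with $i<l<k$, followed by the factor~$X_k$. The $l$th factor is $X_l$ if $l$ is one of $j_1,\ldots,j_{q-1}$, and it is $F_l$ otherwise. The differential is the sum over $a$ of the operators $T_{j_a}$ taken with the signs $(-1)^a$. Therefore
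$$
e_iVe_k\cong\bigl(K(T_{i+1})\ptn\cdots\ptn K(T_{k-1})\ptn X_k\bigr)[1].
$$
In particular, $e_0Ve_{r+1}\cong(K(T_1)\ptn\cdots\ptn K(T_r))[1]$.

Thus the tensor product of the $p$ complexes of this form is a finite direct sum of complexes $(C\ptn E)[j]$. Here $j\le p$, $E$ is a Banach space, and $C$ is the tensor product of a subfamily of the factors of~$K$. One of the summands is $K[p]$. By~$(*)$ and Lemma~\ref{len}(B), the length of the sum is $p+\ell(K)$, and $\CC[p]$ is a retract of it. It remains to apply Proposition~\ref{red}.
\end{proof}

\section{Operators attached to cardinals}
\label{s:op}

We now construct operators for which the length in Theorem~\ref{tri} can be computed. A cardinal is identified with the set of all smaller ordinals.

\subsection*{Operators of the same type}
Let $X$ be the $\ell^1$-sum of Banach spaces $X_\al$, $\al<\ka$. We denote by $j_\al\colon X_\al\to X$ and $p_\al\colon X\to X_\al$ the coordinate maps, and by $\pi_\be$ the projection of $X$ onto the sum of the $X_\al$ with $\al\le\be$. Recall that $X\ptn E$ is the $\ell^1$-sum of the spaces $X_\al\ptn E$ for every Banach space~$E$. Hence a uniformly bounded family of operators defined on these summands determines an operator on $X\ptn E$.

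\begin{df}
Let $\ka$ be an infinite cardinal. An operator $T\colon X\to F$ is \emph{of type~$\ka$} if $X$ is an $\ell^1$-sum indexed by $\ka$ and there is a uniformly bounded family of operators $P_\be\colon F\to X$ ($\be<\ka$) such that $P_\be T=\pi_\be$.
\end{df}

\begin{pr}\label{same}
If $T_1,\ldots,T_r$ are all of the same type $\ka$, then
$$
\ell\bigl(K(T_1)\ptn\cdots\ptn K(T_r)\bigr)\le1.
$$
\end{pr}
\begin{proof}
We argue by induction on $r$, the case $r=1$ being trivial. Put $C=K(T_2)\ptn\cdots\ptn K(T_r)$ and write $T\colon X\to F$ for~$T_1$. By the induction hypothesis, there is a chain map $\phi\colon C\to C$ that is homotopic to the identity and vanishes in degrees at least~$2$.

Each summand of $C_1$ contains exactly one factor of degree~$1$, and this factor is an $\ell^1$-sum indexed by~$\ka$. So $C_1$ is an $\ell^1$-sum of spaces $C_{1,\be}$, $\be<\ka$.

For $\al<\ka$ regard the operator $P_\al$ belonging to $T_i$ as a homotopy on $K(T_i)$. The chain map $1-\partial P_\al-P_\al\partial$ equals $1-\pi_\al$ in degree~$1$. Let $\te_\al\colon C\to C$ be the tensor product of these chain maps over $i=2,\ldots,r$. Then
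\begin{equation}\label{theta}
1-\te_\al=\partial h_\al+h_\al\partial\quad\text{and}\quad \te_\al(C_{1,\be})=0\quad(\be\le\al),
\end{equation}
where the homotopies $h_\al$ are uniformly bounded.

Put $D=K(T)\ptn C$. Then $D_q=(X\ptn C_{q-1})\oplus(F\ptn C_q)$ and
$$
\partial(x\otimes c)=Tx\otimes c-x\otimes\partial c\qquad(x\in X).
$$
Define two homotopies on $D$ by
\begin{alignat*}{2}
H(x\otimes c)&=-x\otimes h_\al c&\qquad&(x\in X_\al,\ c\in C),\\
H'(f\otimes c)&=P_\be f\otimes c&&(f\in F,\ c\in C_{1,\be}),
\end{alignat*}
where $P_\be$ belongs to~$T$. Each of them is put equal to zero on the remaining summands. Both are bounded by the property of $\ell^1$-sums recalled above. The chain maps
$$
\Theta=1-\partial H-H\partial,\qquad\Theta'=1-\partial H'-H'\partial,\qquad\Phi=1\otimes\phi
$$
are homotopic to the identity. For $x\in X_\al$ and $c\in C_{1,\be}$ we have
\begin{align}
\Theta(x\otimes c)&=x\otimes\te_\al c+Tx\otimes h_\al c,\label{Th}\\
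\Theta'(x\otimes c)&=(1-\pi_\be)x\otimes c.\label{Thp}
\end{align}

We claim that $\Phi\Theta\Theta'\Phi$ vanishes in degrees at least~$2$. The map $\Phi$ vanishes on $D_q$ for $q\ge3$ and takes $D_2$ into $X\ptn C_1$. By~\eqref{Thp}, $\Theta'$ takes $X\ptn C_1$ into the sum of the spaces $X_\al\ptn C_{1,\be}$ with $\be<\al$. By \eqref{theta} and~\eqref{Th}, $\Theta$ takes this sum into $F\ptn C_2$, where $\Phi$ vanishes. The claim is proved, and so $\ell(D)\le1$.
\end{proof}

\subsection*{An operator of a given type}
Let $\ka$ be an uncountable regular cardinal. Recall that a subset of $\ka$ is bounded if and only if its cardinality is less than~$\ka$, and that a union of fewer than $\ka$ bounded sets is bounded.

Denote by $Z$ the closed subspace of $\ell^\infty(\ka)$ consisting of the functions with bounded support. Put
$$
X_\ka=\ell^1(\ka,Z),\qquad F_\ka=\ell^\infty(\ka,X_\ka),
$$
and consider the isometry
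$$
T_\ka\colon X_\ka\to F_\ka\colon x\mapsto(\pi_\be x)_{\be<\ka}.
$$
Its range is a proper closed subspace. It is of type~$\ka$, since we can take for $P_\be$ the evaluation at~$\be$. The next proposition shows that $K(T_\ka)$ raises the length of a sufficiently small complex.

\begin{pr}\label{raise}
Let $C$ be a complex of Banach spaces such that $C_q=0$ for $q>r$ and $\ell(C)=r$. If the cardinality of the set $C_r$ is less than~$\ka$, then
$$
\ell(K(T_\ka)\ptn C)=r+1.
$$
\end{pr}

The proof relies on three lemmas. The first is Rosenthal's disjointification lemma \cite[Lemma~1.1]{Ro70}, and we include the short argument due to Kupka~\cite{Ku74}.

\begin{lm}\label{ros}
Let $\Gamma$ be an infinite set, and let $(\mu_\ga)_{\ga\in\Gamma}$ be a uniformly bounded family of finitely additive positive measures defined on all subsets of~$\Gamma$. Then for every $\ep>0$ there is $\Gamma'\subset\Gamma$ such that $|\Gamma'|=|\Gamma|$ and $\mu_\ga(\Gamma'\setminus\{\ga\})<\ep$ for all $\ga\in\Gamma'$.
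\end{lm}
\begin{proof}
Split $\Gamma$ into $|\Gamma|$ disjoint sets of cardinality~$|\Gamma|$. If none of them can serve as $\Gamma'$, choose in each of them a point $\ga$ violating the inequality. The chosen points form a set $\Gamma_1$ of cardinality $|\Gamma|$, and $\mu_\ga(\Gamma_1)\le\mu_\ga(\Gamma)-\ep$ for $\ga\in\Gamma_1$. Now repeat the argument with~$\Gamma_1$. By the uniform boundedness, the process terminates.
\end{proof}

\begin{lm}\label{signs}
Let $X$ be an $\ell^1$-sum and $R\colon F\to X$ an operator. If $y_1,\ldots,y_k\in F$ and $\al_1,\ldots,\al_k$ are distinct indices, then
$$
\sum_{i=1}^k\|p_{\al_i}Ry_i\|\le\|R\|\max_{\sigma_i=\pm1}\Bigl\|\sum_{i=1}^k\sigma_iy_i\Bigr\|.
$$
\end{lm}
\begin{proof}
The vector $p_{\al_i}Ry_i$ is the average of $\sigma_i\,p_{\al_i}R(\sum_l\sigma_ly_l)$ over all choices of signs. Take norms and sum over~$i$.
\end{proof}

We denote the indicator function of a set $E$ by~$\one_E$. For $\al,\ga<\ka$ define $x_{\al\ga}\in X_\ka$ and $\xi_{\al\ga}\in X_\ka^*$ by
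$$
x_{\al\ga}=j_\al\one_{\{\ga\}}\quad\text{and}\quad\xi_{\al\ga}(x)=(p_\al x)(\ga).
$$
The second step in the following proof is a form of the classical argument showing that $Z$ is not complemented in $\ell^\infty(\ka)$; cf.~\cite{PS62}.

\begin{lm}\label{diag}
Let $R\colon F_\ka\to X_\ka$ be an operator. Then for every $\al$ outside a bounded subset of $\ka$ the set
$$
\Gamma_\al=\{\ga<\ka:\ \xi_{\al\ga}(RT_\ka x_{\al\ga})\ne0\}
$$
is bounded.
\end{lm}
\begin{proof}
(1)~Define contractions $\iota_\al\colon\ell^\infty(\ka)\to F_\ka$ by
$$
(\iota_\al w)_\be=\begin{cases}j_\al(\one_{[0,\be]}w),&\be\ge\al,\\0,&\be<\al.\end{cases}
$$
For $z\in Z$ put $y_\al(z)=T_\ka j_\al z-\iota_\al z$. The $\be$th coordinate of $y_\al(z)$ equals $j_\al(\one_{(\be,\ka)}z)$ when $\be\ge\al$, and it is zero when $\be<\al$. So $\|y_\al(z)\|\le\|z\|$, and the non-zero coordinates of $y_\al(z)$ lie in a bounded subset of $[\al,\ka)$.

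We claim that $p_\al Ry_\al=0$ for all $\al$ outside a bounded set. Otherwise there are $\ep>0$ and an unbounded set of indices $\al$ for each of which there is a unit vector $z_\al\in Z$ with $\|p_\al Ry_\al(z_\al)\|>\ep$. In this set choose $\al_1<\al_2<\cdots$ so that the vectors $y_i=y_{\al_i}(z_{\al_i})$ have pairwise disjoint sets of non-zero coordinates. Since $F_\ka$ is an $\ell^\infty$-sum, $\|\sum_{i\le k}\pm y_i\|\le1$. Lemma~\ref{signs} gives $k\ep\le\|R\|$ for all~$k$, which is impossible.

(2)~Fix $\al$ with $p_\al Ry_\al=0$. Then the operator $U=p_\al R\iota_\al\colon\ell^\infty(\ka)\to Z$ coincides with $p_\al RT_\ka j_\al$ on~$Z$. The formula $\mu_\ga(E)=(U\one_E)(\ga)$ defines finitely additive measures on $\ka$ of variation at most~$\|U\|$, and
$$
\mu_\ga(\{\ga\})=\xi_{\al\ga}(RT_\ka x_{\al\ga}).
$$

Assume that $\Gamma_\al$ is unbounded. Then for some $\ep>0$ the set $\Gamma$ of those $\ga$ for which $|\mu_\ga(\{\ga\})|>\ep$ has cardinality~$\ka$. Apply Lemma~\ref{ros} to the variations of the measures $\mu_\ga$, $\ga\in\Gamma$. We get a set $\Gamma'\subset\Gamma$ of cardinality $\ka$ such that
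$$
|(U\one_{\Gamma'})(\ga)|\ge|\mu_\ga(\{\ga\})|-|\mu_\ga|(\Gamma'\setminus\{\ga\})>0\qquad(\ga\in\Gamma').
$$
So the support of $U\one_{\Gamma'}$ is unbounded, although $U\one_{\Gamma'}\in Z$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{raise}]
The top degree of $K(T_\ka)\ptn C$ is $r+1$. Assume that the length is smaller. By Lemma~\ref{len}(C), there are operators
$$
S_1\colon F_\ka\ptn C_r\to X_\ka\ptn C_r\quad\text{and}\quad S_2\colon X_\ka\ptn C_{r-1}\to X_\ka\ptn C_r
$$
such that
\begin{equation}\label{split}
x\otimes c=S_1(T_\ka x\otimes c)+S_2(x\otimes\partial c)\qquad(x\in X_\ka,\ c\in C_r).
\end{equation}

Choosing one norming functional for each vector, we get a set $\Psi\subset C_r^*$ that separates points and has cardinality less than~$\ka$. Consider the operators
$$
R_{c,\psi}\colon F_\ka\to X_\ka\colon f\mapsto(1\otimes\psi)S_1(f\otimes c)\qquad(c\in C_r,\ \psi\in\Psi).
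$$
There are fewer than $\ka$ of them. By Lemma~\ref{diag} and the regularity of~$\ka$, we can choose first $\al$ and then $\ga$ so that $\xi_{\al\ga}(R_{c,\psi}T_\ka x_{\al\ga})=0$ for all $c$ and~$\psi$. Since $\Psi$ separates points, this means that
$$
(\xi_{\al\ga}\otimes1)S_1(T_\ka x_{\al\ga}\otimes c)=0\qquad(c\in C_r).
$$

Now put $x=x_{\al\ga}$ in~\eqref{split} and apply $\xi_{\al\ga}\otimes1$. As $\xi_{\al\ga}(x_{\al\ga})=1$, we obtain
$$
c=(\xi_{\al\ga}\otimes1)S_2(x_{\al\ga}\otimes\partial c)\qquad(c\in C_r).
$$
Thus $\partial\colon C_r\to C_{r-1}$ has a left inverse. By Lemma~\ref{len}(C), this contradicts the equality $\ell(C)=r$.
\end{proof}

\subsection*{Operators of different types}
Put $\ka_0=\aleph_0$ and $\ka_{i+1}=(2^{\ka_i})^+$. For $i\ge1$ the cardinal $\ka_i$ is uncountable and regular, and we write $T^{(i)}$ for~$T_{\ka_i}$.

\begin{thm}\label{count}
For any positive integers $i_1,\ldots,i_r$, the length of the complex
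$$
K(T^{(i_1)})\ptn\cdots\ptn K(T^{(i_r)})
$$
equals the number of distinct integers among $i_1,\ldots,i_r$.
\end{thm}
\begin{proof}
Denote this number by~$d$. Grouping equal factors together and using Proposition~\ref{same} and Lemma~\ref{len}(B), we see that the length is at most~$d$.

To prove the reverse inequality we can assume, by~$(*)$, that $r=d$ and $i_1<\cdots<i_r$. Starting with the complex $\CC$ of length~$0$, we add the factors one by one in this order and apply Proposition~\ref{raise} each time. It remains to check the hypothesis on the cardinality.

At the first step, $|\CC|=2^{\aleph_0}<\ka_{i_1}$. After $a$ steps the top term is $X_{\ka_{i_1}}\ptn\cdots\ptn X_{\ka_{i_a}}$. Note that $|X_\ka|\le2^\ka$, since $X_\ka$ consists of functions on $\ka\times\ka$. Every element of a projective tensor product is the sum of a series of elementary tensors. So the cardinality of the top term is at most $(2^{\ka_{i_a}})^{\aleph_0}=2^{\ka_{i_a}}<\ka_{i_{a+1}}$.
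\end{proof}

\section{The range of the bidimension}
\label{s:main}

We can now show that \eqref{upper} and Corollary~\ref{lowalg} are the only restrictions on the bidimension of a tensor product of non-amenable algebras.

\begin{thm}\label{main}
Let $m$, $m'$, $n$, $n'$ and $k$ be integers with $1\le m'\le m$ and $1\le n'\le n$. The following conditions are equivalent.

\emph{(A)}~There are unital Banach algebras $A$ and $B$ such that
$$
\wdb A=m',\quad\db A=m,\quad\wdb B=n',\quad\db B=n,\quad\db(A\ptn B)=k.
$$

\emph{(B)}~$\max\{m+n',\,m'+n\}\le k\le m+n$.

Moreover, if \emph{(B)} holds, then $A$ and $B$ can be chosen so that all five equalities remain true with $\dgl$ in place of $\db$ and $\wdg$ in place of $\wdb$.
\end{thm}
\begin{proof}
The implication (A)$\Rightarrow$(B) follows from \eqref{upper} and Corollary~\ref{lowalg}, applied to both orders of the factors.

Suppose that (B) holds. For a finite set $\Sigma$ of positive integers, denote by $A_\Sigma$ the algebra associated by Definition~\ref{tridef} with the operators $T^{(i)}$, $i\in\Sigma$, taken in increasing order. For $p\ge1$ put
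$$
A_{\Sigma,p}=A_\Sigma\ptn A_\emptyset\ptn\cdots\ptn A_\emptyset\qquad(p\text{ factors}).
$$
Theorems~\ref{tri} and~\ref{count} imply that
\begin{gather}
\dgl A_{\Sigma,p}=\db A_{\Sigma,p}=p+|\Sigma|,\label{one}\\
\dgl(A_{\Sigma,p}\ptn A_{\Sigma',p'})=\db(A_{\Sigma,p}\ptn A_{\Sigma',p'})=p+p'+|\Sigma\cup\Sigma'|.\label{two}
\end{gather}

Next we find the weak dimensions. Theorem~\ref{tri} gives $p\le\wdg A_{\Sigma,p}\le\wdb A_{\Sigma,p}$. On the other hand, by \eqref{two}, Corollary~\ref{lowalg} and~\eqref{one},
$$
2p+|\Sigma|=\db(A_{\Sigma,p}\ptn A_{\Sigma,p})\ge p+|\Sigma|+\wdb A_{\Sigma,p}.
$$
Hence $\wdg A_{\Sigma,p}=\wdb A_{\Sigma,p}=p$.

Finally, (B) can be written as
$$
\max\{m-m',\,n-n'\}\le k-m'-n'\le(m-m')+(n-n').
$$
So there are finite sets $\Sigma$ and $\Sigma'$ with
$$
|\Sigma|=m-m',\qquad|\Sigma'|=n-n',\qquad|\Sigma\cup\Sigma'|=k-m'-n'.
$$
The algebras $A=A_{\Sigma,m'}$ and $B=A_{\Sigma',n'}$ have all the required properties.
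\end{proof}

A Banach algebra is non-amenable exactly when its weak bidimension is positive. Taking $m'=n'=1$ for the sufficiency, we obtain the following.

\begin{co}
Let $m$, $n$ and $k$ be positive integers. There are non-amenable unital Banach algebras $A$ and $B$ with $\db A=m$, $\db B=n$ and $\db(A\ptn B)=k$ if and only if
$$
\max\{m,n\}<k\le m+n.
$$
\end{co}

\section{A separable example}
\label{s:sep}

In this section we show that uncountable cardinals are not needed in order to lose one unit of dimension with each new factor.

\begin{thm}\label{septhm}
There is a separable unital Banach algebra $A$ such that
$$
\dgl A^{\ptn p}=\db A^{\ptn p}=p+1\qquad\text{for every }p\ge1.
$$
It can be realized as a closed subalgebra of the algebra of upper triangular matrices of order $3$ over $C[0,1]$.
\end{thm}

We need a separable substitute for the pair of spaces used in \S\,\ref{s:op}. Put $Z=C[0,1]$. Let $W$ be the closed subspace of $\ell^\infty[0,1]$ spanned by $Z$ and the functions $\one_{[d,1]}$, where $d$ runs over the dyadic rationals in $(0,1)$. For $w\in W$ let $Q_\be w$ be the piecewise linear function interpolating $w$ at the multiples of~$2^{-\be}$, $\be\in\N$. Then $Q_\be\colon W\to Z$ is a contraction, and $Q_\be z\to z$ for every $z\in Z$.

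The following fact is classical (cf.~\cite{Co61}); we give the proof for completeness.

\begin{lm}\label{cor}
The subspace $Z$ is not complemented in~$W$.
\end{lm}
\begin{proof}
Assume that $P$ is a projection of $W$ onto $Z$, and put $g_d=(1-P)\one_{[d,1]}$. If $d_1,\ldots,d_k$ are distinct and $|\sigma_i|=1$, then the distance from $\sum\sigma_i\one_{[d_i,1]}$ to $Z$ is at most~$1$. Hence $\|\sum\sigma_ig_{d_i}\|\le\|1-P\|$, and so
\begin{equation}\label{jump}
\sum_{i=1}^k|g_{d_i}(t)|\le\|1-P\|\qquad(t\in[0,1]).
\end{equation}

The function $g_d$ has a jump of size $1$ at~$d$. So $|g_d|>1/3$ on some open interval with endpoint~$d$. We can therefore choose inductively points $d_i$ and such intervals $J_i$ so that $d_{i+1}\in J_i$ and $J_{i+1}\subset J_i$. For $t\in J_k$ the left-hand side of~\eqref{jump} exceeds~$k/3$, which is impossible for large~$k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{septhm}]
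Put $X=\ell^1(\N,Z)$. For $x\in X$, $w\in W$ and $n\in\N$ define elements of $\ell^\infty(\N,X)$ by
$$
Tx=(\pi_\be x)_{\be\in\N}\quad\text{and}\quad(\iota_nw)_\be=\begin{cases}j_nQ_\be w,&\be\ge n,\\0,&\be<n.\end{cases}
$$
Let $F$ be the closed linear span of $TX$ and all the spaces $\iota_nW$. Then $X$ and $F$ are separable, and $T\colon X\to F$ is an isometry of type~$\aleph_0$.

We claim that $T$ has no left inverse. Assume that $RT=1$ and put $U_n=p_nR\iota_n\colon W\to Z$. If the restriction of $U_n$ to $Z$ were invertible, then $Z$ would be complemented in~$W$. So, by Lemma~\ref{cor}, there is a unit vector $z_n\in Z$ with $\|z_n-U_nz_n\|\ge1/2$. Put $y_n=Tj_nz_n-\iota_nz_n$. Then
$$
\|p_nRy_n\|=\|z_n-U_nz_n\|\ge1/2.
$$

The $\be$th coordinate of $y_n$ is zero for $\be<n$, and it equals $j_n(z_n-Q_\be z_n)$ for $\be\ge n$. Its norm is at most $2$ and tends to $0$ as $\be\to\infty$. Choose $n_1<n_2<\cdots$ so that $\|(y_{n_i})_\be\|\le2^{-i}$ whenever $\be\ge n_{i+1}$. Then $\|\sum_{i\le k}\pm y_{n_i}\|\le3$ for every~$k$. Lemma~\ref{signs} gives $k/2\le3\|R\|$ for all~$k$, a contradiction. The claim is proved.

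In particular, the closed subspace $TX$ is proper, and so $A=A(T)$ is defined. By Lemma~\ref{len}(C), $\ell(K(T))=1$. It follows from~$(*)$ and Proposition~\ref{same} that every tensor power of $K(T)$ has length~$1$. Now Theorem~\ref{tri} gives the dimensions of~$A^{\ptn p}$.

Finally, $F$ embeds isometrically in $C[0,1]$ by the Banach--Mazur theorem. This embedding identifies $A$ with the closed subalgebra
$$
\begin{pmatrix}\CC&TX&F\\0&\CC&\CC\\0&0&\CC\end{pmatrix}
$$
of the algebra of triangular matrices over $C[0,1]$.
\end{proof}

\begin{rems}\label{limits}
(A)~Theorem~\ref{main} does not cover amenable factors. If $B$ is amenable, then Corollary~\ref{lowalg} gives only $\db(A\ptn B)\ge\db A$, while \cite{Se98,Ta06} show that this bound is not attained for several amenable algebras with $\db B=2$.

(B)~For the global dimension we have proved that the lower bound in Corollary~\ref{lowalg} is sharp for all finite dimensions with $\wdg A,\wdg B\ge1$, and that every value between it and $\dgl A+\dgl B$ occurs. Our arguments do not exclude values greater than $\dgl A+\dgl B$.

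(C)~The algebras in Theorem~\ref{main} are non-separable unless $m=m'$ and $n=n'$. We have not determined which of the values can be realized by separable algebras.
\end{rems}

\begin{thebibliography}{99}

\bibitem{Ci86}
C.~Cibils, \emph{Hochschild homology of an algebra whose quiver has no oriented cycles}, Representation Theory~I (Ottawa, 1984), Lecture Notes in Math., vol.~1177, Springer, 1986, 55--59.

\bibitem{Co61}
H.~H.~Corson, \emph{The weak topology of a Banach space}, Trans. Amer. Math. Soc. \textbf{101} (1961), 1--15.

\bibitem{He89}
A.~Ya.~Helemskii, \emph{The Homology of Banach and Topological Algebras}, Kluwer, Dordrecht, 1989.

\bibitem{Ku74}
J.~Kupka, \emph{A short proof and generalization of a measure theoretic disjointization lemma}, Proc. Amer. Math. Soc. \textbf{45} (1974), 70--72.

\bibitem{Ly95}
Z.~A.~Lykova, \emph{Relative cohomology of Banach algebras}, arXiv:math/9512210.

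\bibitem{Ly12}
Z.~A.~Lykova, \emph{The higher-dimensional amenability of tensor products of Banach algebras}, J.~Operator Theory \textbf{67}:1 (2012), 73--100.

\bibitem{Mi73}
B.~Mitchell, \emph{The cohomological dimension of a directed set}, Canad. J. Math. \textbf{25} (1973), 233--238.

\bibitem{Os70}
B.~L.~Osofsky, \emph{Homological dimension and cardinality}, Trans. Amer. Math. Soc. \textbf{151} (1970), 641--649.

\bibitem{PS62}
A.~Pe{\l}czy\'nski, V.~N.~Sudakov, \emph{Remark on non-complemented subspaces of the space $m(S)$}, Colloq. Math. \textbf{9} (1962), 85--88.

\bibitem{Ro70}
H.~P.~Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. \textbf{37} (1970), 13--36.

\bibitem{Se98}
Yu.~V.~Selivanov, \emph{Homological dimensions of tensor products of Banach algebras}, Banach Algebras~'97 (Blaubeuren), de Gruyter, Berlin, 1998, 441--459.

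\bibitem{Se07}
Yu.~V.~Selivanov, \emph{Lower bounds for homological dimensions of Banach algebras}, Sb. Math. \textbf{198}:9 (2007), 1351--1377.

\bibitem{Ta06}
S.~B.~Tabaldyev, \emph{Additivity of homological dimensions for a class of Banach algebras}, Funktsional. Anal. i Prilozhen. \textbf{40}:3 (2006), 93--95.

\bibitem{Ta14}
S.~B.~Tabaldyev, \emph{Additivity of homological dimensions for tensor products of some Banach algebras}, Vestnik Moskov. Univ. Ser.~1. Mat. Mekh. (2014), no.~4, 32--37.

\end{thebibliography}

\end{document}
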